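\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{On invariant differential operators of small height on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
On a symplectic manifold of dimension $2d$, the invariant
polydifferential operators on $n$ functions form a representation of
$S_{n+1}$. Ren and Schedler showed that it agrees with the space of
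abstract Poisson polynomials in every isotypic part whose Young diagram
has at most $2d+1$ cells below the top row. We give a short, direct proof.
Invariance under the cube of a linear function forces the symbol of an
operator to satisfy the Arnold relations, read as differential
equations, and a dimension count finishes the argument. The proof takes
place in a single dimension. It uses neither the second fundamental
theorem of invariant theory nor Mathieu's theorem on the stable range,
which it recovers as a special case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the proof of the first main
theorem of Ren and Schedler \cite[Theorem 1.4.2]{RS}. That theorem gives a
range in which every invariant operation on the functions on a
symplectic manifold is built, in a unique way, from products and Poisson
brackets.

We begin with the setting, which is due to Mathieu \cite{Mat95}. The
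operations in question depend only on the dimension of the manifold. So,
following \cite{RS}, we fix a complex symplectic vector space $V$ of
dimension $2d\geq 2$ and write $\cO_V$ for the Poisson algebra of formal
power series on $V$. Its bracket restricts to a symplectic form on the
space $V^*$ of linear functions. For $n \geq 1$, let $\Inv_n(V)$ be the
space of polydifferential operators $\phi:\cO_V^{\otimes n}\to\cO_V$ that
are invariant under symplectic automorphisms. We use this condition in
its infinitesimal form \cite[1.2]{Mat95}:
\begin{equation}\label{inveq}
\{h,\phi(f_1,\ldots,f_n)\}=\sum_{i=1}^n\phi(f_1,\ldots,\{h,f_i\},\ldots,f_n)
\qquad\text{for all } h\in\cO_V .
\end{equation}
For linear $h$ it says that $\phi$ has constant coefficients, and for
quadratic $h$ that $\phi$ is $\Sp(V)$-invariant.

Let $P_n$ be the multilinear part of the free Poisson algebra on $n$
generators. Evaluation on $\cO_V$ gives a map $P_n\to\Inv_n(V)$, whose
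image is denoted $\SC_n(V)$. It is a graded map, if operators are graded
by order and Poisson monomials by twice their number of brackets.
Integration by parts in the formal expression
$\int f_0\,\phi(f_1,\ldots,f_n)$ extends the action of $S_n$ on both spaces
to an action of $S_{n+1}$, for which the map is equivariant
\cite{Mat95,Mat96}.

Mathieu proved that $P_n\to\Inv_n(V)$ is injective for $n\leq 2d+1$ and
surjective for $n\leq 2d$. Ren and Schedler removed the restriction on $n$:
the map is always an isomorphism on the isotypic parts whose Young
diagrams have at most $2d+1$ cells below the top row (Theorem
\ref{mainthm} below). The other results of \cite{RS}, on hook lengths and
on leading heights, are not treated here.

The proof in \cite[\S 3.1]{RS}, which is the only earlier one we know, is a
reduction to Mathieu's theorems. After making the symmetric inputs linear
by Darboux's theorem, it describes the $\Sp(V)$-invariant operators by the
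first and second fundamental theorems of invariant theory. It reduces
\eqref{inveq} to one cubic Hamiltonian by a generation lemma, and argues
that the resulting equations are independent of $V$. It then lets
$\dim V$ tend to infinity, where Mathieu's theorems supply the solutions.

We keep Darboux's theorem and the first fundamental theorem, and drop the
remaining steps. In suitable coordinates, the equations imposed by cubic
Hamiltonians have constant coefficients, and a short induction solves
them. We need only that these equations are necessary, because each
solution turns out to come from an explicit Poisson polynomial. Mathieu's
two theorems are obtained along the way.

\subsection{Acknowledgements}
Several ideas below are borrowed. The Darboux reduction is due to Etingof
and Schedler for fully symmetric operators (see \cite{ES}), and appears in
general in \cite[Example 1.3.2]{RS}. The Poisson polynomials
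\eqref{explicit} are used in \cite[\S 3.2]{RS}, to draw consequences from
the theorem. Converting invariance into differential equations on a
symbol is a standard device; see \cite{Mat95}, or \cite[\S 3]{DMS} for
vector fields on the line. The relations \eqref{arnold} are those found by
Arnold \cite{Arn} and Cohen \cite{Coh} in the cohomology of configuration
spaces, here of $\mathbb{R}^3$. The algebra they define is known to be
dual to $P_k$ \cite{Coh,Sin}, and it already occurs in this role in
\cite[\S\S 6--7]{Mat95}, as is explained in \cite[\S 5.1]{ER}. Thus Lemma
\ref{solvelem} is a known statement, which we prove for completeness.

The new step is Lemma \ref{arnoldlem}, which derives these relations in
the presence of any number of symmetric inputs, throughout the range
required by the theorem.

\subsection{A guide to the reader}
In \S \ref{s:main} we state the theorem. In \S \ref{s:symbols} we state a
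more explicit result, Theorem \ref{symbthm}, on operators that are
symmetric in all but $k\leq\dim V$ of their inputs. This is proved in
\S \ref{s:symbpf}, and the theorem is deduced from it in \S \ref{s:mainpf}.

The proofs quote only the following three classical facts.
\begin{enumerate}
\item[(a)] (First fundamental theorem \cite[Theorem 6.1.A]{Wey}.) An
$\Sp(V)$-invariant polynomial function of finitely many elements of $V^*$
is a polynomial in their pairwise brackets.
\item[(b)] (Poincar\'e--Birkhoff--Witt.) $P_n$ is the regular
representation of $S_n$. Indeed, the free Poisson algebra is the
symmetric algebra of the free Lie algebra, and symmetrization identifies
this with the free associative algebra.
\item[(c)] (Young's rule \cite[Corollary 4.39]{FH}.) The irreducible
representation of a symmetric group with Young diagram $\lambda$ has a
nonzero vector fixed by $S_{\lambda_1}\times S_{\lambda_2}\times\cdots$.
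\end{enumerate}

\subsection{The main result}\label{s:main}
\begin{definition}
An irreducible representation of $S_{n+1}$ with Young diagram
$\lambda=(\lambda_1,\lambda_2,\ldots)$ has \emph{height} $n+1-\lambda_1$.
\end{definition}

\begin{theorem}\label{mainthm}\cite[Theorem 1.4.2]{RS}
For every $n$, the map $P_n\to\Inv_n(V)$ is an isomorphism on all
$S_{n+1}$-isotypic parts of height at most $\dim V+1$. Hence these parts of
$P_n$, $\SC_n(V)$, and $\Inv_n(V)$ agree as graded representations.
\end{theorem}

Heights never exceed $n$, so in particular $P_n\cong\SC_n(V)=\Inv_n(V)$ for
$n\leq\dim V+1$.

\subsection{Symbols of partially symmetric operators}\label{s:symbols}
Write $n=\ell+k$, with $\ell\geq 0$ and $1\leq k\leq 2d$, and let $S_\ell$
permute the first $\ell$ inputs. By polarization, an operator
$\phi\in\Inv_n(V)^{S_\ell}$ is determined by the expression
\[
\phi(f;g_1,\ldots,g_k):=\phi(f,\ldots,f,g_1,\ldots,g_k).
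\]
In the same way, $P_n^{S_\ell}$ is the space of Poisson polynomials that have
degree $\ell$ in $f$ and are linear in each $g_i$.

\begin{definition}
The \emph{symbol} of $\phi\in\Inv_n(V)^{S_\ell}$ is the polynomial function
\[
\sigma(\phi):=\phi(t+u;\,e^{\xi_1},\ldots,e^{\xi_k})(0)
\qquad\text{of } t\in\CC \text{ and } u,\xi_1,\ldots,\xi_k\in V^*.
\]
The symbol of a Poisson polynomial is that of the operator it defines.
\end{definition}

The symbol is $\Sp(V)$-invariant, so by (a) it is a polynomial in $t$ and
\[
b_i:=\{u,\xi_i\}\quad(1\leq i\leq k),\qquad
w_{ij}:=\{\xi_i,\xi_j\}\quad(1\leq i<j\leq k).
\]
A skew-symmetric matrix of size $k+1\leq 2d+1$ has rank at most $2d$, so it
is the matrix of brackets of some $u,\xi_1,\ldots,\xi_k$. Therefore
$t,b_i,w_{ij}$ are independent variables, and
\[
\sigma(\phi)\in\CC[t,b]_\ell\otimes\CC[w],
\]
where $\CC[t,b]_\ell$ denotes the homogeneous polynomials of degree $\ell$ in
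$t,b_1,\ldots,b_k$. For $i<j$ we put $\partial_{ij}=\partial/\partial w_{ij}$,
$w_{ji}=-w_{ij}$, and $\partial_{ji}=-\partial_{ij}$. For distinct $i,j,m$ we put
\[
A_{ijm}:=\partial_{ij}\partial_{im}+\partial_{ji}\partial_{jm}
+\partial_{mi}\partial_{mj}.
\]

\begin{definition}
Let $H_k\subseteq\CC[w]$ be the space of solutions $F$ of
\begin{equation}\label{arnold}
\partial_{ij}^2F=0\quad(i\neq j),\qquad
A_{ijm}F=0\quad(i,j,m\text{ distinct}).
\end{equation}
\end{definition}

\begin{example}
The space $H_3$ has the basis $1$, $w_{12}$, $w_{13}$, $w_{23}$,
$w_{23}(w_{12}+w_{13})$, $w_{13}(w_{21}+w_{23})$. The last two elements are the
symbols of $\{g_1,\{g_2,g_3\}\}$ and $\{g_2,\{g_1,g_3\}\}$.
\end{example}

\begin{theorem}\label{symbthm}
Let $n=\ell+k$ with $\ell \geq 0$ and $1\leq k\leq\dim V$. Then evaluation and
the symbol give isomorphisms
\begin{equation}\label{twomaps}
P_n^{S_\ell}\longrightarrow\Inv_n(V)^{S_\ell}
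\overset{\sigma}{\longrightarrow}\CC[t,b]_\ell\otimes H_k .
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{symbthm}}\label{s:symbpf}

\subsection{The symbol determines the operator}
\begin{lemma}\label{injlem}
The map $\sigma$ is injective on $\Inv_n(V)^{S_\ell}$.
\end{lemma}

\begin{proof}
Suppose $\sigma(\phi)=0$. Since $\phi$ has constant coefficients, it is
enough to show that $\phi(f;g)(0)=0$ for all $f$ and $g=(g_1,\ldots,g_k)$.
This number is a polynomial in finitely many Taylor coefficients of the
inputs. Differentiating $\sigma(\phi)$ in the $\xi_i$ at zero shows that it
vanishes when $f=t+u$, for all $g$.

For general $f$ we may assume, by continuity, that the linear part $u$ is
nonzero, and then we straighten $f$ as in Darboux's theorem. Write
$f=t+u+f_r+f_{r+1}+\cdots$ in homogeneous parts, with $r\geq 2$. As $\{u,-\}$
is a nonzero constant vector field, $f_r=\{u,h\}$ for some $h$ homogeneous of
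degree $r+1$. The automorphism $\exp(\ad h)$ commutes with $\phi$ by
\eqref{inveq}, preserves values at $0$, and takes $f$ to $t+u$ plus terms of
degree greater than $r$. Finitely many such steps reduce us to the case
$f=t+u$.
\end{proof}

\subsection{The equations satisfied by the symbol}
\begin{lemma}\label{arnoldlem}
If $\phi\in\Inv_n(V)^{S_\ell}$, then $F=\sigma(\phi)$ satisfies \eqref{arnold}.
That is, $F\in\CC[t,b]_\ell\otimes H_k$.
\end{lemma}

\begin{proof}
Let $\eta\in V^*$ satisfy $\{\eta,u\}=0$, and put $a_i=\{\eta,\xi_i\}$. The
Hamiltonian vector field of $h=\eta^3/3$ is $\eta^2\{\eta,-\}$. It vanishes at
$0$, kills $t+u$, and sends $e^{\xi_i}$ to $a_i\eta^2e^{\xi_i}$. So
\eqref{inveq} gives
\[
\sum_{i=1}^k a_i\,
\phi(t+u;\,e^{\xi_1},\ldots,\eta^2e^{\xi_i},\ldots,e^{\xi_k})(0)=0 .
\]
Now $\eta^2e^{\xi_i}$ is the second derivative of $e^{\xi_i+\varepsilon\eta}$ at
$\varepsilon=0$. Replacing $\xi_i$ by $\xi_i+\varepsilon\eta$ adds
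$\varepsilon a_j$ to $w_{ij}$ for each $j\neq i$, and changes no other
variable, because $\{\eta,u\}=0$. Hence
\begin{equation}\label{cubic}
0=\sum_i a_i\Bigl(\sum_{j\neq i}a_j\partial_{ij}\Bigr)^2F
=\sum_{i<j}a_ia_j(a_i+a_j)\,\partial_{ij}^2F
+2\sum_{i<j<m}a_ia_ja_m\,A_{ijm}F ,
\end{equation}
where the derivatives of $F$ are evaluated at the point given by
$(t,u,\xi_1,\ldots,\xi_k)$.

It suffices to check \eqref{arnold} for a dense set of such tuples. Since
$k\leq 2d$, we may therefore assume that $\xi_1,\ldots,\xi_k$ extend to a basis
$\xi_1,\ldots,\xi_{2d}$ of $V^*$ in which $u=\sum c_i\xi_i$ has distinct nonzero
coordinates. The numbers $a_i=\{\eta,\xi_i\}$, $1\leq i\leq 2d$, can then be
prescribed freely, subject only to $\sum c_ia_i=0$.

First take $(a_i,a_j)=(1/c_i,-1/c_j)$, with all other entries zero. Since
$c_i\neq c_j$, we have $a_ia_j(a_i+a_j)\neq0$, and \eqref{cubic} gives
$\partial_{ij}^2F=0$. This holds for all $i<j \leq k$, so the first sum on the
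right of \eqref{cubic} vanishes. Next take
$(a_i,a_j,a_m)=(1/c_i,1/c_j,-2/c_m)$, with all other entries zero. This
gives $A_{ijm}F=0$.
\end{proof}

\begin{remark}
For $k<2d$ and general $u$, the numbers $a_1,\ldots,a_k$ are unconstrained,
and one could simply compare coefficients in \eqref{cubic}. For $k=2d$ they
are confined to a hyperplane. Taking the $c_i$ distinct handles this case,
which is the one that reaches height $\dim V+1$.
\end{remark}

\subsection{Solving the equations}
\begin{lemma}\label{solvelem}
For $1\leq k\leq 2d$ and $\ell=0$, one has $H_k=\sigma(P_k)$ and $\dim H_k=k!$.
\end{lemma}

\begin{proof}
The inclusion $\sigma(P_k)\subseteq H_k$ is Lemma \ref{arnoldlem}. We use
induction on $k$, starting from $H_1=\CC=\sigma(P_1)$. Let $k \geq 2$ and
$F\in H_k$. Write $F=F_0+F_1+\cdots$, where $F_r$ is homogeneous of degree $r$
in the variables $w_{1k},\ldots,w_{k-1,k}$, and write
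\[
F_0=G_0,\qquad F_1=\sum_{i=1}^{k-1}w_{ik}G_i .
\]
The equations \eqref{arnold} not involving the index $k$ show that
$G_0,\ldots,G_{k-1}\in H_{k-1}$. The remaining ones give, for $r \geq 1$,
\[
\partial_{ik}^2F_{r+1}=0,\qquad
\partial_{ik}\partial_{jk}F_{r+1}=\partial_{ij}(\partial_{jk}-\partial_{ik})F_r
\quad(i\neq j).
\]
A homogeneous polynomial of degree at least two is determined by its
second derivatives, so $F_1$ determines $F_2,F_3,\ldots$ in turn. Thus the map
\[
J:H_k\to H_{k-1}^{\oplus k},\qquad F\mapsto(G_0,\ldots,G_{k-1}),
\]
is injective.

Conversely, let $G_0,\ldots,G_{k-1}\in H_{k-1}$ be arbitrary. By induction
$G_i=\sigma(p_i)$ with $p_i\in P_{k-1}$. Put
\[
p=p_0(g_1,\ldots,g_{k-1})\,g_k
+\sum_{i=1}^{k-1}p_i(g_1,\ldots,\{g_i,g_k\},\ldots,g_{k-1})\in P_k,
\]
where the bracket occupies the $i$-th input of $p_i$. The first term has
symbol $G_0$. Since $\{e^{\xi_i},e^{\xi_k}\}=w_{ik}e^{\xi_i+\xi_k}$, the symbol of
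the $i$-th summand is $w_{ik}$ times the result of substituting
$w_{ij}+w_{kj}$ for $w_{ij}$ in $G_i$, for all $j\neq i,k$. This equals
$w_{ik}G_i$ up to terms of degree at least two in $w_{1k},\ldots,w_{k-1,k}$.
Hence $J(\sigma(p))=(G_0,\ldots,G_{k-1})$.

So the injective map $J$ is already surjective on $\sigma(P_k)$. It follows
that $H_k=\sigma(P_k)$ and $\dim H_k=k\dim H_{k-1}=k!$.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{arnoldlem}, the maps \eqref{twomaps} are well defined. For
$p\in P_k$ and nonnegative integers with $r_0+r_1+\cdots+r_k=\ell$, consider
\begin{equation}\label{explicit}
f^{r_0}\,p\bigl((\ad f)^{r_1}g_1,\ldots,(\ad f)^{r_k}g_k\bigr)\in P_n^{S_\ell}.
\end{equation}
Since $\{t+u,e^{\xi_i}\}=b_ie^{\xi_i}$, its symbol is
$t^{r_0}b_1^{r_1}\cdots b_k^{r_k}\,\sigma(p)$. By Lemma \ref{solvelem}, these
symbols span $\CC[t,b]_\ell\otimes H_k$, so the composite of the maps
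\eqref{twomaps} is surjective. By (b) and Lemma \ref{solvelem},
\[
\dim P_n^{S_\ell}=\frac{n!}{\ell!}=\binom{n}{k}\,k!
=\dim\bigl(\CC[t,b]_\ell\otimes H_k\bigr),
\]
so the composite is bijective. The second map is injective by Lemma
\ref{injlem}, and therefore both maps are bijective. \qed

\section{Proof of Theorem \ref{mainthm}}\label{s:mainpf}
Take $k=\min(n,2d)$ and $\ell=n-k$. The kernel and cokernel of
$P_n\to\Inv_n(V)$ are representations of $S_{n+1}$. Taking
$S_\ell$-invariants is exact, so by Theorem \ref{symbthm} neither of them has
a nonzero $S_\ell$-fixed vector.

An irreducible representation of height at most $2d+1$ has
$\lambda_1\geq n-2d$, and hence $\lambda_1\geq\ell$. By (c) it has a nonzero
$S_\ell$-fixed vector. It therefore occurs in neither the kernel nor the
cokernel, and $P_n\to\Inv_n(V)$ is an isomorphism on its isotypic part.
Since this map is graded and has image $\SC_n(V)$, the theorem follows.
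\qed

\end{document}
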